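# Where the phonon–roton branch of a Bose liquid ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasiparticle that can split into two others may cease to exist. Neutron scattering suggests that the maxon of compressed superfluid helium is close to this fate, and its breakdown has been proposed as the cause of crystallization. Whether the branch really ends depends on the roton–roton interaction, which is usually fitted or modelled. Here we derive the zero-temperature response near the two-roton threshold from the $N$-body Hamiltonian of a dense, weakly coupled Bose liquid, with all errors controlled. For heavy rotons we prove an explicit termination criterion whose only input is the dispersion curve. It yields exact liquid ground states in which the branch ends on both sides of the maxon, so breakdown does not force crystallization. It also shows that sufficiently soft rotons prevent this breakdown. For rotons of fixed mass we obtain the threshold line shape.

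---

The low-temperature properties of superfluid helium follow from one curve, Landau's phonon–roton dispersion $\epsilon(Q)$ [1]. Pitaevskii showed that this curve can end where it reaches twice the roton gap $\Delta$ [2]. Under pressure, the local maximum of the curve, the maxon, reaches the same threshold [3]. Nichitiu, Brown and Zaliznyak [4] observed its flattening, loss of intensity and damping. They expected further compression to produce two end points, $Q_{c1}$ and $Q_{c2}$, and mapped the region where a fitted Bogolyubov curve exceeds $2\Delta$. They also argued that helium crystallizes to avoid this breakdown.

Crossing the threshold does not settle the matter. The branch ends if rotons repel, and continues as a bound pair if they attract [2,5]. Their interaction has been fitted to neutron data [6], modelled by pseudopotentials [7], and estimated perturbatively [8]. A recent treatment calculates phonon exchange but fits the short-range part [9]. Threshold line shapes have been obtained in effective models [10]. Rigorous work covers discrete Bogolyubov levels and their corrections [11], while the shifts and widths of the infinite system are treated by low-order perturbation theory [12]. We know of no controlled derivation of an end point from a many-body Hamiltonian. We give one here.

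Consider $N=\rho L^3$ bosons in a periodic cube, with $\hbar$ and the mass set to one:

$$H=-\frac12\sum_i\nabla_i^2+\frac1\rho\sum_{i<j}v_\rho(x_i-x_j),\qquad v_\rho=v+\frac{v_1}{\rho}. \tag{1}$$

Here $v$ and $v_1$ are real radial Schwartz functions, periodized. We let $\rho,L\to\infty$, with $L$ bounded by any fixed power of $\rho$. Assume $k^2/4+\hat v>0$, and put

$$\epsilon_k=\sqrt{k^4/4+k^2\hat v(k)},\qquad S_k=k^2/2\epsilon_k .$$

We require a helium-like shape:

- The curve rises to $\Delta$ on $[0,k_a]$, where $\epsilon_k\ge c_0k$ with $c_0=\Delta/k_a$.
- Beyond $k_a$ it exceeds $\Delta$, except on $I=[k_R-\delta,k_R+\delta]\subset(3k_a,\infty)$, where it equals $\Delta$.
- It satisfies $|\epsilon'|<c_0$ wherever $k\ge k_a$ and $\epsilon\le2\Delta$, and has finitely many critical points outside $I$.

If $\hat v_\rho\ge0$, let $\Psi$ be the exact ground state. Otherwise the ground state may be a crystal, and $\Psi$ is the liquid state constructed in the Supplementary Information. That state is stationary, and has minimal energy among nearly uniform states, up to any prescribed power of $1/\rho$. In both cases the smoothed relative density fluctuation is below $\rho^{-1/2+a}$ throughout the box, with overwhelming probability, for every $a>0$. Let $E$ be the energy of $\Psi$. The dynamic structure factor $S(Q,d\omega)$ is the spectral measure of $H-E$ in $N^{-1/2}\sum_je^{-iQ\cdot x_j}\Psi$.

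The dimensionless coupling of two rotons is proportional to $\mu/\rho$, where $\mu$ is the roton mass. We first keep $\alpha=\mu/\rho$ fixed. To do so, take any $\delta>0$, however small, and choose $v_1$ so that the roton energy on $I$, including its quantum correction, is $\Delta+(k-k_R)^2/2\alpha\rho$. With $S_R=S_{k_R}$ and $s_\pm=(S_R\pm S_R^{-1})/2$, define

$$T(Q)=k_R^2S_R^2-\frac{Q^2}{4}-\frac{s_-^2Q^2(2k_R^2+Q^2)^2}{16(\epsilon_Q^2-4\Delta^2)}-\frac1{4\pi}\int_0^{\pi/2}\frac{q^2(2s_-k_R^2+s_+q^2)^2}{\epsilon_q^2}\,d\vartheta, \tag{2}$$

where $q=(4k_R^2-Q^2)^{1/2}\sin\vartheta$.

**Theorem 1 (end points).** *Let $S_R\ne1$. Let $Q$ range over a compact set on which $\epsilon_Q>2\Delta$ and $2\delta<Q<2(k_R-\delta)$. There is a finite measure $\mathcal S_Q$ such that, for box momenta $Q_\rho\to Q$,*

$$\rho\,S\big(Q_\rho,(-\infty,2\Delta+y/\rho]\big)\to\mathcal S_Q\big((-\infty,y]\big)$$

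*at its continuity points. For all small $\alpha$ there is a smooth function $\tau=T+O(\alpha)$, with the same error in the first derivative, such that:*

*(i) If $\tau(Q)\ge0$, there is no sharp line: $\mathcal S_Q$ has no atoms and vanishes on $y<0$.*

*(ii) If $\tau(Q)<0$, there is exactly one atom. It lies at $y=-b/\alpha$, its weight is comparable to $b\ln^2b$, and*

$$b=(1+o(1))\exp\left[-\frac{4\pi Q}{\alpha k_R^2|\tau(Q)|}\right]\quad\text{as }\alpha\tau\to0. \tag{3}$$

Every simple zero of $T$ therefore lies within $O(\alpha)$ of an end point $Q_c$. There the binding energy and the intensity vanish with Pitaevskii's essential singularity, $\exp(-{\rm const}/|Q-Q_c|)$. Equation (2) has three consequences.

First, *the branch survives inside the region $\epsilon_Q>2\Delta$*. Indeed, the third term of (2) tends to $-\infty$ at the boundary of that region.

Second, *breakdown can occur without crystallization*. Start with a curve $\epsilon_k\ge k^2/2$ that has a steep phonon part and a single maxon above $2\Delta$, crossing that level transversally. Let it descend to the free parabola at $k_R$ and follow the parabola afterwards. Then $S_R=1$, and (2) becomes

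$$T=\frac1\pi\int_0^{\pi/2}q^2(1-S_q^2)\,d\vartheta>0 .$$

Smooth the corner, with bounded slopes, into a short flat bottom just above the parabola. Now $s_-$ is small and nonzero. The terms of (2) other than the third have a positive sum with bounded derivative. The third competes with them only near the two crossings, where its derivative is of order $s_-^{-2}$. Hence $T$ has exactly two simple zeros in the maxon region. For small $\alpha$ the line disappears on an interval $[Q_{c1},Q_{c2}]$.

We may support $\hat v_1$ near $I$, where $\hat v>0$, so that $\hat v_\rho\ge0$. The breakdown window anticipated in Ref. [4] thus exists in an exact ground state that is a uniform liquid. The zero-point argument for crystallization given there cannot hold in general.

Third, *soft rotons prevent breakdown*. Let $\Delta\to0$ at fixed $k_R$, with $\epsilon_q^2\le\Delta^2+C(q-k_R)^2$ near $k_R$. If $Q\le\sqrt3k_R$, the integration in (2) reaches $q=k_R$, and the last term is at most $-cS_R^2/\Delta$. The only positive term is $k_R^2S_R^2$. Exchange of a third roton therefore makes $T<0$ for all $Q\le\sqrt3k_R$ with $\epsilon_Q>2\Delta$.

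The flattening of the dispersion occurs at the crossing itself. There we can treat an ordinary roton minimum.

**Theorem 2 (threshold line shape).** *Let $\delta=0$, $\epsilon''(k_R)=1/\mu>0$, $S_R\neq1$ and $L/\rho\to\infty$. Let $\epsilon_Q=2\Delta$ with $Q<2k_R$, and put*

$$A=\frac{\mu k_R^2s_-^2Q(2k_R^2+Q^2)^2}{256\pi\Delta}.$$

*There are constants $x_0,\sigma_R$ with the following property. Suppose $Q_\rho\to Q$ and $\rho(\epsilon_{Q_\rho}-2\Delta)/A-\ln\rho+x_0\to x$. Then the distribution of $y=[\rho(\omega-2\Delta)-2\sigma_R]/A$ under $S(Q_\rho,d\omega)/S_Q$ converges weakly to*

$$\frac{b}{1+b}\,\delta(y+b)+\frac{\mathbf 1_{y>0}}{(x-y+\ln y)^2+\pi^2},\qquad b+\ln b=-x. \tag{4}$$

This form is known from hybridization models [2,5,10]. The theorem establishes it for Hamiltonian (1) and determines its scale. As the bare maxon rises, the line is pinned below the continuum and its weight falls as $e^{-x}$.

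Our results concern zero temperature and weak coupling, so they explain the observations of Ref. [4] only qualitatively. "Sharp" means a width $o(1/\rho)$, and the theorems do not describe the damped resonance well above threshold. Equation (2) does not contain $\mu$, and we expect the criterion to hold at fixed $\mu$ too. The binding would then be exponentially small in $\rho$, and we have not proved that case. Within these limits, the survival of the sound quasiparticle is decided by one integral over the dispersion curve.

---

## Supplementary Information

### Collective variables and the wave function

We use the collective variables of Ref. [13]. Put $g=\rho^{-1/2}$, $V=L^3$, and

$$n(x)=g^2\sum_i\delta(x-x_i)=1+g\varphi(x),\qquad \varphi_k=V^{-1/2}\int\varphi\,e^{-ik\cdot x}.$$

Zero momenta are omitted, since $\varphi_0=0$. Up to a constant, the potential energy is $\frac12(\varphi,v_\rho\varphi)$.

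Write $\langle k\rangle=(1+k^2)^{1/2}$, $G=\langle k\rangle^{-6}$ and $\|\varphi\|_*=\sup|G\varphi|$. The symbol $\ell$ denotes a power of $\ln\rho$. A quantity is *negligible* if it is smaller than any prescribed power of $1/\rho$ once the order $M$ below is large enough. Angle brackets also denote expectation in $\Psi$, and $\|F\|^2=\langle|F|^2\rangle$.

For a polynomial $F(\varphi)$, primes denote functional derivatives, and $F^\circ(x)=\nabla_x\cdot\nabla_yF''(x,y)|_{y=x}$. Given a polynomial $U$, put $\beta=\nabla U'$ and $\mathcal L=\sum_i(-\frac12\nabla_i^2+\nabla_iU\cdot\nabla_i)$. The chain rule gives

$$\mathcal E:=e^UHe^{-U}=\frac12\int\big(\varphi\,{\rm div}\beta+nU^\circ-n|\beta|^2\big)+\frac12(\varphi,v_\rho\varphi), \tag{S1}$$

$$\mathcal LF=-\frac12\int\big(\varphi\nabla^2F'+nF^\circ\big)+\int n\,\beta\cdot\nabla F'. \tag{S2}$$

Take $U=\sum_{j\le M}g^jU_j$, and expand $\beta$ and $\mathcal L$ accordingly. The choice $U_0=\frac12(\varphi,u\varphi)$ with $u_k=\epsilon_k/k^2-\frac12$ makes $\mathcal E$ constant at order zero. Let $\langle\cdot\rangle_0$ be the Gaussian expectation with covariance $S_k$. Then $\mathcal L_0$ multiplies its Wick monomials by $\sum\epsilon_{k_i}$.

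The local energy $\mathcal E$ is constant at order $j\geq1$ if

$$\mathcal L_0U_j=\frac12\int\Big(\varphi U_{j-1}^\circ-\sum_{\substack{a+b=j\\a,b\ge1}}\beta_a\cdot\beta_b-\varphi\sum_{a+b=j-1}\beta_a\cdot\beta_b\Big)+\frac{\delta_{j2}}2(\varphi,v_1\varphi)-{\rm const}.$$

This defines $U_j$, of degree at most $j+2$ and parity $(-1)^j$. In particular,

$$U_1=\frac1{6\sqrt V}\sum_{k_1+k_2+k_3=0}t\,\varphi_{k_1}\varphi_{k_2}\varphi_{k_3},\qquad t=\frac{\sum_{i<j}k_i\cdot k_j\,u_{k_i}u_{k_j}}{\epsilon_{k_1}+\epsilon_{k_2}+\epsilon_{k_3}}.$$

Call a translation-invariant kernel *regular* if it has two properties. Each of its derivatives has $L^1$ norm $O(\ell)$ when one argument is fixed. Its Fourier transform is bounded and rapidly decreasing, uniformly in $L$.

**Lemma 1.** *The gradient of each kernel of $U_j$, in any argument, is regular.*

*Proof.* On a dyadic shell $|k|\sim2^i$, scaling bounds the $L^1$ norm of the kernel of $e^{-t\epsilon}$ by $C\exp[-ct(2^i+4^i)]$. There are $O(\ln L)$ shells with $i<0$. For $t\le1$ we may also use $e^{-t\epsilon}=e^{-tk^2/2}e^{-tk^2u}$. Thus, on mean-zero functions,

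$$\|e^{-t\epsilon}\|_{L^1}\le C\ell e^{-ct/L},\qquad\int_0^\infty\|\nabla e^{-t\epsilon}\|_{L^1}dt\le C\ell. \tag{S3}$$

The same decomposition shows that $ku_k$ is regular.

By induction, the right side of the recursion has regular kernels. They arise from earlier gradients by multiplication at a common point and by restriction to a diagonal, which is bounded from $W^{3,1}$ to $L^1$. Solve from the highest degree downwards. Each step divides by $\sum\epsilon_{k_i}$, that is, applies $\int_0^\infty dt\prod_ie^{-t\epsilon_{k_i}}$. After one gradient, this preserves regularity by (S3) and $|k_i|\le C\epsilon_{k_i}$. The term passed to the next degree involves only $U_j^\circ$, which contains such a gradient. ∎

Consequently there is a constant $E$ such that

$$|\mathcal E-E|\le CV\ell\sum_{j=M+1}^{2M+1}g^j(1+\|\varphi\|_*)^{j+2}. \tag{S4}$$

Since $H\ge\mathcal E$ as a form, states supported in $\|\varphi\|_*\le\rho^{1/4}$ have energy at least $E$, up to a negligible error.

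### The liquid state and the exact ground state

**Lemma 2.** *There is a nonnegative, normalized, translation-invariant Bose state $\Psi$ such that:*

*(a) $\Pr(\|\varphi\|_*>\rho^a)=O(\rho^{-\infty})$ for every $a>0$;*

*(b) $(H-E)\Psi$ and $(\nabla+\nabla U)\Psi$ have negligible norms.*

*If $\hat v_\rho\ge0$, the exact ground state has these properties.*

*Proof.* Put $\Pi(\psi)=\int(G\psi/\lambda)^{2m}$, where $\lambda$ is a positive power of $\rho$. Suppose $\Pi(\psi)$ and $\|G\psi\|_{H^2}$ are bounded by fixed powers of $\rho$. Then $H^2\subset C^{1/2}$ implies $\|\psi\|_*\le\lambda^2$ for large $m$.

*Construction.* Take $\lambda=\rho^{1/20}$ and $\Psi\propto\chi(\Pi(\varphi))e^{-U}$, with a smooth compactly supported cutoff $\chi$ equal to one on $[0,1]$. Then $\|\varphi\|_*\le\lambda^2$ on the support, and the cutoff is one where $\|\varphi\|_*\le\lambda^{1/2}$. By (S4), it suffices to prove (a).

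The diffusion generated by $-\mathcal L$ is reversible for the measure $e^{-2U}$. Start it in $\|\varphi\|_*\le\lambda^2$, and stop it if this norm reaches $\lambda^3$. Itô's formula gives

$$\varphi_t=e^{-t\epsilon}\varphi_{t=0}+\int_0^te^{-(t-s)\epsilon}\,{\rm div}(n\beta-\beta_0)\,ds+Z_t,$$

where $Z$ is a stochastic convolution. By (S3), the integral has norm $O(g\lambda^6\ell)=o(1)$.

Before stopping, $n$ has bounded mass in unit cubes, so $\int n|h|^2\le C\|h\|_{H^2}^2$. The quadratic variation for $GZ_t(x)$ is therefore at most $CV^{-1}\sum_kk^2\langle k\rangle^{-8}/\epsilon_k\le C$. For its increments the bound is $C(|x-x'|^2+|t-t'|)$. Burkholder's inequality, Kolmogorov's criterion and a union bound give $\sup_{t\le\rho L}\|Z_t\|_*\le\rho^a/2$, except with probability $O(\rho^{-\infty})$.

With this exception, the process never stops and lies in $\Omega=\{\|\varphi\|_*\le\rho^a\}$ at time $\rho L$. Let $\Omega'=\{\rho^a<\|\varphi\|_*\le\lambda^2\}$. Reversibility equates the fluxes $\Omega'\to\Omega$ and $\Omega\to\Omega'$. Hence the measure of $\Omega'$ is $O(\rho^{-\infty})$ times that of $\Omega$, which proves (a).

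*Local density in the ground state.* Now let $\hat v_\rho\ge0$, and let $\Psi$ be the ground state. Put $h(x)=(1+|x-x_*|/R)^{-2}$ and $\bar n=\int h^2n$. Then

$$(h^2n,v_\rho n)=(hn,v_\rho hn)+\frac12\iint v_\rho(x-y)[h(x)-h(y)]^2n(x)n(y).$$

Let $\Sigma$ be the sum of $(\int hn)^2$ over unit cubes. The first term is at least $c\Sigma$, because $\hat v_\rho$ dominates the squared transform of a nonnegative band-limited function. The second is $O(R^{-2})\Sigma$. For large fixed $R$, the sum is at least $c\bar n^2$.

Let $E_N$ be the ground energy of (1), with its constant retained. Adding a particle at rest gives $E_N-E_{N-1}\le C$. For $F=h(x_1)(1+\bar n)^j$,

$$(F\Psi,(H-E_N)F\Psi)=\tfrac12\langle|\nabla F|^2\rangle\le C_j\langle F^2\rangle .$$

Insert $H\ge E_{N-1}+g^2\sum_{i>1}v_\rho(x_1-x_i)$ and sum over the distinguished particle. This gives $\langle\bar n^2(1+\bar n)^{2j}\rangle\le C_j\langle\bar n(1+\bar n)^{2j}\rangle$, so all moments of $\bar n$ are bounded. Take now $\lambda=\rho^a$ with $a$ small. Except with probability $O(\rho^{-\infty})$, every unit cube has $n$-mass at most $\lambda^{1/4}$. Call such configurations good.

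*An energy penalty for large fields.* For any configuration-dependent field $\tilde\beta$, completing the square as in Barta's method [14] gives the ground energy as

$$E_0=\frac12\sum_i\|(\nabla_i+g\tilde\beta(x_i))\Psi\|_{L^2}^2+\langle\tilde{\mathcal E}\rangle. \tag{S5}$$

Here $\tilde{\mathcal E}$ is (S1) with $\beta$ replaced by $\tilde\beta$, and $U^\circ$ by $\nabla_y\cdot\delta\tilde\beta(x)/\delta\varphi(y)|_{y=x}$.

Put $\kappa=\lambda^{-1/3}$, $K=\langle k\rangle^{-10}$ and $\mathcal A=\epsilon(u+\kappa K)$. Since $u\ge0$,

$$c\kappa\langle k\rangle^{-8}\le\mathcal A\le C\langle k\rangle^{-8}.$$

Split $\varphi=\psi+\xi$ by minimizing $\frac12(\xi,\mathcal A\xi)+\Pi(\psi)$ over mean-zero $\psi\in H^{-4}$. This strongly convex problem has a smooth solution map, with $\mathcal A\xi=\Pi'(\psi)$. Comparison with $\psi=0$ and the opening remark give $\|\psi\|_*\le\lambda^2$.

Choose $\tilde\beta=\beta(\psi)-\gamma$, where $\gamma=\kappa\nabla K\xi$. Using $\hat v-k^2u/2=\epsilon u$, expansion gives

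$$\tilde{\mathcal E}=\mathcal E(\psi)+(\xi,\mathcal A\psi)+(\xi,e_1)+e_2-e_3 .$$

With $\beta$ and $U$ evaluated at $\psi$, the error terms are

$$e_1=\tfrac12{\rm div}(\beta-\beta_0)+\tfrac g2(U^\circ-|\beta|^2)+g^2v_1\psi-\kappa K\,{\rm div}[(1+g\psi)\beta-\beta_0],$$

$$e_2=\tfrac12(\xi,(v_\rho+\kappa k^2K)\xi)+g\int\xi\,\beta\cdot\gamma-\tfrac12\int n|\gamma|^2,$$

$$e_3=\tfrac12{\rm Tr}\Big[n\,\nabla(U''+\kappa K)\frac{\partial\xi}{\partial\varphi}\nabla^*\Big].$$

Write $f=G\psi/\lambda$. The gain is $(\xi,\mathcal A\psi)=2m\int f^{2m}$. On good configurations the errors obey the following bounds.

1. Dyadic kernel estimates give $\sup|G\mathcal A^{-1}e_1|\le C\kappa^{-C}g\lambda^4\ell\le1$. For the last term of $e_1$, note that $\mathcal A^{-1}K\nabla$ has order $-1$. Hence $|(\xi,e_1)|\le2m\lambda^{-1}\int|f|^{2m-1}$.

2. Sobolev estimates give $e_2\ge\kappa(c-Cg\lambda^2\ell-C\lambda^{1/4}\kappa)\|\xi\|_{H^{-4}}^2\ge0$.

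3. With $X=\mathcal A^{-1/2}\Pi''\mathcal A^{-1/2}\ge0$, we have $\partial\xi/\partial\varphi=\mathcal A^{-1/2}X(1+X)^{-1}\mathcal A^{1/2}$. The operators $\nabla\mathcal A^{1/2}$ and $\nabla(U''+\kappa K)\mathcal A^{-1/2}$ map $L^2$ to $H^2$, with norms $O(1)$ and $O(\ell\kappa^{-1/2})$. Also ${\rm Tr}X\le C\kappa^{-1}\lambda^{-2}\int f^{2m-2}$. Thus $|e_3|\le\lambda^{-1}\int f^{2m-2}$.

For large $m$, Young's inequality and (S4) give $\tilde{\mathcal E}\ge E+\Pi(\psi)-\text{negligible}$. On other configurations $\tilde{\mathcal E}$ is polynomially bounded. The constructed state gives $E_0\le E+\text{negligible}$, so (S5) shows that $\langle\Pi(\psi)\rangle$ is negligible.

When $\Pi(\psi)\le1$, the equation for $\xi$ gives $\|\xi\|_*\le C/\kappa$, and so $\|\varphi\|_*\le2\lambda^2$. Since $M$ is arbitrary and $a$ is arbitrarily small, (a) follows. Finally, (S5) with $\tilde\beta=\beta(\varphi)$, together with (S4), proves (b). ∎

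### Density correlations

For any polynomial $F$,

$$(H-E)F\Psi=(\mathcal LF)\Psi+F(H-E)\Psi-\nabla F\cdot(\nabla+\nabla U)\Psi. \tag{S6}$$

The last two terms are negligible if $F$ has fixed degree and polynomially bounded kernels. In particular, $\langle\mathcal LF\rangle$ is negligible.

An *admissible field* of momentum $p$ is a finite sum of terms

$$V^{(1-d)/2}\sum_{k_1+\dots+k_d=p}a(k)\,\varphi_{k_1}\cdots\varphi_{k_d},\qquad|a(k)|\le C_r\prod_i|k_i|^{-1}\langle k_i\rangle^{-r}\quad\text{for all }r.$$

Here $p$ stays in a compact set not containing zero, and the constants do not depend on $\rho$ or $L$.

**Lemma 3.** *Admissible fields satisfy $\langle BB'\rangle=\langle BB'\rangle_0+O(g)=O(1)$ and $\langle BB'B''\rangle=O(V^{-1/2})$.*

*Proof.* Write $F-\langle F\rangle_0=\mathcal L_0\tilde F$. Up to a negligible error,

$$\langle F\rangle=\langle F\rangle_0-\sum_{j\ge1}g^j\langle\mathcal L_j\tilde F\rangle .$$

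As in Lemma 1, the map $F\mapsto\mathcal L_j\tilde F$ costs a factor $\ell$ in the $L^1$ norms of kernels and their derivatives. It raises the degree by at most $j$. By Lemma 2(a), iteration expands any fixed moment to any power of $g$. We fix this order first and then take $M$ large.

The resulting formal expectation annihilates $\mathcal LF$, as one sees by applying the recursion to $\mathcal L_0F$. Taking $F=\exp\sum z_i\varphi_{k_i}$ gives the cumulant equations

$$\Big(\sum_i\epsilon_{k_i}\Big)\langle\varphi_{k_1};\dots;\varphi_{k_d}\rangle_c=-\sum_i\sum_{j\ge1}g^j\langle\mathcal L_j\varphi_{k_i};\text{rest}\rangle_c-\sum_{i<j}k_i\cdot k_j\Big\langle\delta_{k_i+k_j,0}+\frac{g\varphi_{k_i+k_j}}{\sqrt V};\text{rest}\Big\rangle_c .$$

Here $\mathcal L_j\varphi=-{\rm div}(\beta_j+\varphi\beta_{j-1})$ carries a factor $k_i$. Both $|k_i|$ and $|k_i||k_j|$ are at most $C\sum\epsilon$.

Expand cumulants of products into connected partitions. Each free momentum sum comes with a factor $V^{-1}$ and a rapidly decreasing kernel. Induction on the order in $g$ therefore bounds every coefficient by $CV^{1-d/2}$. The true cumulants thus differ from the Gaussian ones by $O(gV^{1-d/2})$. The remainder may grow polynomially in the momenta, which is harmless for admissible kernels.

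Now expand a product of two or three admissible fields into cumulants. Form a graph whose vertices are the fields and the cumulants, and whose edges are the factors $\varphi_k$. Call an edge soft if $|k|$ is below a small fixed constant, and delete the soft edges. Momentum conservation forbids a component containing exactly one field. So all the fields lie in one component, and every other component is a single cumulant.

Eliminate the momenta along a spanning tree of the main component, where the factors $|k|^{-1}$ are bounded. The remaining sums factor. Each is an integral or a convolution of the functions $|k|^{-1}\langle k\rangle^{-r}$, whose lattice $L^1$ and $L^2$ norms are bounded. Euler's formula leaves a factor $V^{1-j/2}$ for $j$ fields. ∎

We use three consequences. From now on $p'=Q-p$, and $\int_p$ means $\int d^3p/[2(2\pi)^3]$.

*Pair estimate.* For uniformly admissible fields,

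$$\Big\|V^{-1/2}\sum_pf(p)B_pB'_{p'}\Big\|^2\le CV^{-1}\sum_p|f(p)|^2. \tag{S7}$$

By Schur's test, it suffices to bound $\sum_k|\langle B_pB'_{p'}\overline{B_kB'_{k'}}\rangle|$. With suitable phases, this sum is $V^{1/2}\langle B_pB'_{p'}B''\rangle$ for an admissible $B''$ of momentum $-Q$.

*Closure.* Wick ordering and each $\mathcal L_j$ preserve admissibility. In (S2), a differentiated leg acquires a factor $k$ that cancels its singularity. For the same reason, $\sqrt V\sum_i\nabla_iB_p\cdot\nabla_iB'_{p'}$ is admissible. We can therefore estimate (S6) order by order. Terms beyond a fixed high order are small by Lemmas 1 and 2 alone.

*Nonresonant terms.* Let $Y$ be an admissible Wick polynomial whose kernels are supported in regions where $\sum\epsilon_{k_i}\ne2\Delta$ almost everywhere. Assume these regions have boundaries of measure zero. Put $Y_\zeta=(\mathcal L_0-2\Delta-i\zeta)^{-1}Y$. Then

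$$\lim_{\zeta\to0}\limsup_{\rho\to\infty}\|Y-(\mathcal L_0-2\Delta)Y_\zeta\|=0. \tag{S8}$$

Indeed, Lemma 3 bounds the limiting squared norm by the integral of $\zeta^2/[(\sum\epsilon-2\Delta)^2+\zeta^2]$ against an integrable function. Dominated convergence applies.

The moduli of two or more momenta with fixed nonzero sum have a joint density. Hence $\sum\epsilon=2\Delta$ has positive measure only for two momenta that both lie in $I$.

### Roton energy and roton–roton amplitude

The function $\min(\epsilon,2\Delta)$ is Lipschitz on $[k_a,\infty)$, with constant $c_1<c_0$. Suppose a momentum $p$ in or near $I$ splits into two or three parts, with $k_1$ the largest. Then $|k_1|>k_a$, and

$$\sum_i\epsilon_{k_i}-\epsilon_p\ge c\min\Big(1,\sum_{i>1}|k_i|\Big). \tag{S9}$$

This follows from $c_1<c_0$ if the other parts are below $k_a$. Otherwise the sum of energies is at least $2\Delta$. Similarly, if $\epsilon_Q\ge2\Delta$ and $|q|\le k_a$,

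$$\epsilon_q+\epsilon_{Q-q}\ge2\Delta+(c_0-c_1)|q|. \tag{S10}$$

Define $R^{(1)}_p=-(\mathcal L_0-\epsilon_p)^{-1}\mathcal L_1\varphi_p$, and write

$$\mathcal L_2\varphi_p+\mathcal L_1R^{(1)}_p=\sigma_p\varphi_p+Y_p,$$

with $Y_p$ a cubic Wick polynomial. Its kernel is at most $C/\min|k_i|$. By (S9), both $R_p^{(1)}$ and $R^{(2)}_p=-(\mathcal L_0-\epsilon_p)^{-1}Y_p$ are admissible. The dressed roton $R_p=\varphi_p+gR_p^{(1)}+g^2R_p^{(2)}$ satisfies

$$\mathcal LR_p=(\epsilon_p+g^2\sigma_p)R_p+O(g^3), \tag{S11}$$

with admissible coefficients in the remainder.

The real number $\sigma_p$ is a one-loop Riemann sum over $q$. Its integrand is smooth except at $q=0,\pm p$. In coordinates centred at these points, the integrand and its $p$-derivatives are $O(1/\text{distance})$. Thus $\sigma_p$ converges uniformly to a smooth radial function $\sigma$. We put $\sigma_R=\sigma(k_R)$.

The potential $v_1$ contributes $p^2\hat v_1/2\epsilon_p$ to $\sigma$. For $\delta>0$ we can therefore arrange $\sigma=(|p|-k_R)^2/2\alpha$ on $I$, as assumed in Theorem 1.

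Normalize pair states by

$$P[f]=\frac1{2\sqrt V}\sum_p\frac{f(p)}{\sqrt{S_pS_{p'}}}\varphi_p\varphi_{p'},\qquad f(p)=f(p').$$

Equation (S2) gives $\mathcal L_1\varphi_Q=P[w]$, where

$$w=\sqrt{S_pS_{p'}}\,\big[Q\cdot p\,u_p+Q\cdot p'\,u_{p'}+Q^2t(-Q,p,p')\big].$$

On the ring $|p|=|p'|=k_R$, substitution of $t$ yields

$$w=-\frac{s_-Q^2(2k_R^2+Q^2)}{4(\epsilon_Q+2\Delta)}. \tag{S12}$$

For $\epsilon_Q\ne2\Delta$, consider $\mathcal L_2-\mathcal L_1(\mathcal L_0-2\Delta)^{-1}\mathcal L_1$ between pairs in $\mathcal D=\{p:|p|,|p'|\in I\}$. Its disconnected part is $\sigma_p+\sigma_{p'}$. Call its connected kernel $\mathcal T(p,k)$.

This kernel comes from the quartic part of $\mathcal L_2$ and from single contractions of two cubic terms. Single contractions are Poisson brackets. So $\mathcal T$ is the resonant quartic coefficient in the Birkhoff normal form of the classical symbol of $\mathcal L$. That coefficient is unchanged by canonical transformations.

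Set $g=1$, keep the highest-degree part of each $U_j$, and replace $\delta/\delta\varphi$ by $\pi$. The symbol is

$$\int\big[-\tfrac12n|\nabla\pi|^2+(n\beta+\tfrac12\nabla\varphi)\cdot\nabla\pi\big].$$

Make the canonical shift $i\theta=\pi-U'-\frac12\ln n$. By the highest-degree part of $\mathcal E={\rm const}$, the symbol becomes

$$\int\Big(\frac n2|\nabla\theta|^2+\frac{|\nabla n|^2}{8n}\Big)+\frac12(\varphi,v\varphi). \tag{S13}$$

A normalized wave of (S13) with frequency $\eta\Delta$, $\eta=\pm1$, has amplitudes $\varphi=\sqrt{S_k}$ and $\nabla\theta=\eta k/2\sqrt{S_k}$. Outgoing waves have $\eta=-1$ and reversed momenta. The quartic term $\varphi^2|\nabla\varphi|^2/8$ contributes

$$\tfrac14\sqrt{S_1S_2S_3S_4}\,\sum_ik_i^2 .$$

The cubic term is $\varphi|\nabla\theta|^2/2-\varphi|\nabla\varphi|^2/8$. Through it, two waves drive the mode $q=k_1+k_2$, $\omega=(\eta_1+\eta_2)\Delta$, with density and current sources

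$$J_0=\frac{\sqrt{S_1S_2}}4\Big[k_1\cdot k_2\Big(1+\frac{\eta_1\eta_2}{S_1S_2}\Big)-q^2\Big],\qquad J_1=\frac{\sqrt{S_1S_2}}2\,q\cdot\Big(\frac{\eta_1k_1}{S_1}+\frac{\eta_2k_2}{S_2}\Big).$$

Solving the two linear equations for that mode gives, in each of the three channels,

$$-\frac{J_1J_1'}{q^2}-\frac{(q^2J_0+\omega J_1)(q^2J_0'+\omega J_1')}{q^2(\epsilon_q^2-\omega^2)}. \tag{S14}$$

The primed sources belong to the other two waves, taken with the same $q$ and $\omega$.

On the ring, the contact term is $k_R^2S_R^2$. The direct channel has $J_1=Q^2/2$ and $J_0+\omega J_1/Q^2=-s_-(2k_R^2+Q^2)/4$. Each exchange channel has $\omega=J_1=0$ and $J_0=-(2s_-k_R^2+s_+q^2)/4$. The exchanged momentum is a chord of the ring, whose diameter is $(4k_R^2-Q^2)^{1/2}$. Averaging over the ring gives Eq. (2). As a check, to first order in $v$ the amplitude reduces to the Born value $\hat v(p-k)+\hat v(p-k')$.

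Off the ring, use the coordinates $r=(|p|-k_R,|p'|-k_R)\in[-\delta,\delta]^2$. The kernel $\mathcal T$ is real, symmetric and bounded. Since $q^2/\epsilon_q^2$ is smooth, its only nonsmooth terms are smooth multiples of $(r_1-r_1')(r_2-r_2')/q^2$ and its exchange image.

The azimuthal average of $q^{-2}$ is $1/(q_-q_+)$, where $q_\mp$ are the least and greatest distances between the two circles. Here $q_+\ge c$, and $q_-^2$ is a positive definite quadratic form in $r-r'$ with smooth coefficients. The averaged kernel $\bar T(r,r')$ is therefore Lipschitz, as are its $Q$-derivatives. It satisfies $\bar T(0,0)=T(Q)$.

### End points: proof of Theorem 1

We write $Q$ for $Q_\rho$, since all limiting objects depend continuously on it.

*Reduction to two rotons.* On $L^2(\mathcal D)$ define

$$\mathcal H_2f(p)=[\sigma(p)+\sigma(p')]f(p)+\int_k\mathcal T(p,k)f(k).$$

For nonreal $z$, the function $f=(\mathcal H_2-z)^{-1}w$ is continuous on $\mathcal D$. Extend it by zero. Put $F_0=P[f]$ and $F_1=-(\mathcal L_0-2\Delta)^{-1}\mathcal L_1F_0$. The field $F_1$ is admissible, by (S9) and $\epsilon_Q\ne2\Delta$. Convergence of Riemann sums gives

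$$\mathcal L_2F_0+\mathcal L_1F_1=P[\mathcal H_2f]+Y+o(1).$$

Here $Y$ consists of pairs outside $\mathcal D$ and of quartic Wick terms, so (S8) applies. For $F=F_0+gF_1-g^2Y_\zeta$,

$$\big\|[\rho(H-E-2\Delta)-z]F\Psi-P[w1_{\mathcal D}]\Psi\big\|_{L^2}\to0$$

as $\rho\to\infty$ and then $\zeta\to0$.

Apply the resolvent, whose norm is at most $1/|{\rm Im}\,z|$, and pair with $P[w1_{\mathcal D}]\Psi$. By Lemma 3, the Stieltjes transforms and the total masses converge. Hence the spectral measure of $\rho(H-E-2\Delta)$ in this vector converges weakly to that of $\mathcal H_2$ in $w$.

The same argument at order zero applies to $P[w1_{\mathcal D^c}]\Psi$. Its unscaled spectral measure converges to the Gaussian one. By (S10), the limit gives no weight to $(-\infty,2\Delta]$.

Let $\Theta$ be the spectral projection onto $H-E\le2\Delta+y/\rho$. Since $(H-E-\epsilon_Q)\varphi_Q\Psi=gP[w]\Psi+O(g^2)$,

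$$\Theta\varphi_Q\Psi=g\,\Theta(H-E-\epsilon_Q)^{-1}P[w]\Psi+O(g^2).$$

This proves the stated convergence. The limit $\mathcal S_Q$ is the spectral measure of $\mathcal H_2$ in $w/(2\Delta-\epsilon_Q)$.

*Spectrum of the pair.* Only axially symmetric functions contribute. On them,

$$\alpha\mathcal H_2=\frac{r^2}2+\alpha\bar T,\qquad\int_p=\int W(r)\,d^2r,\qquad W=\frac{(k_R+r_1)(k_R+r_2)}{8\pi^2Q}.$$

We isolate the logarithm as in Simon's treatment of weak binding in two dimensions [15].

For $h\in C^{1/2}$, integrate $W\bar Th$ over the part of the circle $r'^2/2=e$ inside the square. Since $\bar T$ is Lipschitz, the result is $\frac14$-Hölder in $e\ge0$, with values in $C^{1/2}$. Privalov's estimate for Cauchy integrals gives, for bounded $z$,

$$\int\frac{\bar T(r,r')h(r')W(r')\,d^2r'}{r'^2/2-z}=2\pi W(0)\Lambda\,\bar T(r,0)h(0)+(N_zh)(r),\qquad\Lambda=\ln(-1/z).$$

The operator $N_z$ is bounded on $C^{1/2}$ and analytic off $[0,\infty)$. It is continuous up to either side of the cut, and $N_z=N_0+O(|z|^{1/4})$.

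For small $\alpha$, define

$$\tau_z=\big[(1+\alpha N_z)^{-1}\bar T(\cdot,0)\big](0),\qquad\tau=\tau_0,\qquad\nu=2\pi\alpha W(0)=\frac{\alpha k_R^2}{4\pi Q}.$$

Then $\tau$ is real and smooth in $Q$, and $\tau=T+O(\alpha)$ together with its derivatives.

Write $(\alpha\mathcal H_2-z)^{-1}w=h/(r^2/2-z)$. The equation for $h$ is

$$(1+\alpha N_z)h+\nu\Lambda\bar T(\cdot,0)h(0)=w,\qquad\text{so}\qquad h(0)=\frac{[(1+\alpha N_z)^{-1}w](0)}{1+\nu\Lambda\tau_z}.$$

A zero of the denominator requires $|\Lambda|\ge c/\alpha$. On the positive axis it would also require $\pi/|\Lambda|^2=\nu|{\rm Im}\,\tau_z|\le C|z|^{1/4}$, which is impossible for small $\alpha$. The spectral measure is therefore absolutely continuous there. As $z\to0$ its Stieltjes transform is $O(\Lambda^2)$, even when $\tau=0$. So there is no atom at zero.

Negative eigenvalues $z=-b$ solve

$$\frac1{\nu\ln(1/b)}+\tau_{-b}=0.$$

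Cauchy's estimate gives $b\,\partial_b\tau_{-b}=O(b^{1/4})$. The left side is therefore strictly increasing on $0<b\le e^{-c/\alpha}$. It tends to $\tau$ at zero and is positive at the other end. Thus there is one solution if $\tau<0$, and none otherwise.

The solution satisfies $\ln(1/b)=1/(\nu|\tau|)+O(b^{1/4}\ln^2b)$, which is Eq. (3).

Normalize the eigenfunction $h/(r^2/2+b)$ by $h(0)=1$. Then $\|h\|_{C^{1/2}}=O(\alpha\Lambda)$. Its squared norm is $2\pi W(0)(1+o(1))/b$, and its overlap with $w$ is $2\pi W(0)\Lambda[w(0)+O(\alpha)]$. By (S12), $w(0)\ne0$. The weight is therefore comparable to $b\ln^2b$. ∎

### Threshold line shape: proof of Theorem 2

Again write $Q$ for $Q_\rho$. Fix $y$ with ${\rm Im}\,y>0$, and put

$$z=2\Delta+g^2(2\sigma_R+Ay),\qquad e=\epsilon_p+\epsilon_{p'}-2\Delta,\qquad f=\frac{\chi w}{e-g^2Ay}.$$

Here $\chi$ is a smooth symmetric cutoff, supported near the ring and equal to one on a smaller neighbourhood of it. Near the ring, $e\simeq r^2/2\mu$. Hence

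$$\|f\|_2=O(1/g),\qquad\|f\|_1+\|\sqrt e\,f\|_2^2=O(\ln\rho).$$

These bounds also hold on the momentum lattice, because $e$ changes by $o(g^2)$ across a cell.

Let $\tilde P[f]$ be $P[f]$ with $\varphi_p\varphi_{p'}$ replaced by $R_pR_{p'}$. The cross term in $\mathcal L(R_pR_{p'})$ is

$$-\sum_i\nabla_iR_p\cdot\nabla_iR_{p'}=\sqrt{S_pS_{p'}/V}\,\big[gw'(p)\varphi_Q+g^2B\big],$$

where $w'$ is smooth and real and $B$ is admissible. On resonance, $w$ and $w'$ give the cubic normal-form coefficients for decay and fusion. They agree with those of the real Hamiltonian (S13), so $w'=w/S_Q$ on the ring at $\epsilon_Q=2\Delta$.

Equations (S7) and (S11), with $\sigma_p-\sigma_R=O(\sqrt e)+o(1)$, now give in norm

$$(\mathcal L-z)\tilde P[f]=\tilde P[\chi w]+g\Big(\int_pw'f\Big)\varphi_Q+o(g).$$

Replacing the lattice sum by $\int_p$ costs $O(\rho/L)=o(1)$ in the coefficient.

Write $\tilde P[\chi w]=P[\chi w]+gB_3+O(g^2)$, with $B_3$ cubic, and put

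$$F_1=P\Big[\frac{(1-\chi)w}{\epsilon_Q-\epsilon_p-\epsilon_{p'}}\Big].$$

This field is admissible by the argument for (S10), since the strict slope bound persists slightly above $2\Delta$. Decompose

$$\mathcal L_2\varphi_Q+\mathcal L_1F_1-B_3=c_L\varphi_Q+Y,$$

with $Y$ a cubic Wick polynomial. Like $\sigma_p$, the number $c_L$ is a real, convergent one-loop sum.

Take $F=\varphi_Q+gF_1-g\tilde P[f]-g^2Y_\zeta$. The pair terms of order $g$ cancel. Using $z-\epsilon_Q=O(g^2\ln\rho)$ and (S8), we obtain

$$(\mathcal L-z)F=\Big[\epsilon_Q-z+g^2c_L-g^2\int_pw'f\Big]\varphi_Q+g^2\mathcal R,$$

where $\|\mathcal R\|\to0$ as $\rho\to\infty$ and then $\zeta\to0$.

At threshold, the pair density of states is $\mu k_R^2/4\pi Q$. By (S12), its product with $w^2/S_Q$ is $A$. Thus

$$\int_pw'f=A[\ln\rho-\ln(-y)]+{\rm const}+o(1),$$

with a real constant. For a suitable $x_0$, the bracket is $g^2A[x-y+\ln(-y)+o(1)]$.

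Lemma 3 gives $\langle\bar\varphi_QF\rangle=S_Q+O(g\ln\rho)$. Apply $(H-E-z)^{-1}$, whose norm is $O(g^{-2})$, and pair with $\varphi_Q\Psi$:

$$\frac{g^2A}{S_Q}\int\frac{S(Q,d\omega)}{\omega-z}\to\frac1{x-y+\ln(-y)}.$$

The limit behaves as $-1/y$ at infinity, so it is the Stieltjes transform of a probability measure. Its pole at $y=-b$ and its discontinuity on $y>0$ give Eq. (4). ∎
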